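\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Sharp conditions for the geodesic connectedness of multiwarped spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\maketitle

\begin{abstract}
A number in $[0,\infty]$ is attached to each end of the time interval of a multiwarped spacetime. If both numbers are infinite and the fibers are geodesically connected, then so is the spacetime. This weakens the hypotheses of Flores and S\'anchez, and no weaker hypothesis on the ends suffices when the warping functions are monotone there. If their second derivatives keep a sign near the ends, we obtain an explicit necessary and sufficient condition, for any number of strongly convex fibers. The geodesics are found by minimization between two obstacles.
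\end{abstract}

\section{Introduction}

A complete Lorentzian manifold need not be geodesically connected, and the known positive results refer to particular classes (see the survey \cite{CS}). Three groups of them are close to this paper:
\begin{itemize}
\item Variational results for static and stationary spacetimes \cite{BFG}, \cite{CFS}, recently extended to causal Killing fields \cite{BC}.
\item Results which assume a global property of the exponential map, or the existence of a convex function \cite{BP}, \cite{CFH}, \cite{AK}.
\item Results obtained from the first integrals of the geodesics, alone or combined with degree theory \cite{Sa}, \cite{FS2}, \cite{FS}.
\end{itemize}

Our subject is the class of {\it multiwarped spacetimes}
\[
M=I\times F_1\times\cdots\times F_n,\qquad g=-dt^2+\sum_{i=1}^n f_i(t)^2g_i .
\]
Here $I=(a,b)$ may be unbounded, the $f_i>0$ are smooth, and the fibers $(F_i,g_i)$ are connected Riemannian manifolds of positive dimension. A fiber is {\it weakly convex} if any two of its points are joined by a minimizing geodesic, and {\it strongly convex} if, moreover, no other geodesic joins them. A {\it line} is a set $I\times\{x\}$. We put
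\[
w_i=f_i^{-2},\qquad w_c=c_1w_1+\cdots+c_nw_n\quad\hbox{for } c\in[0,\infty)^n ,
\]
and $\int^b h=\infty$ means that $h$ is integrable on no interval $(t_0,b)$. To our knowledge, the situation for this class is the following.
\begin{enumerate}
\item The case $n=1$ was settled by Flores and S\'anchez \cite{FS2}, with conditions which are sufficient for weakly convex fibers and also necessary for strongly convex ones.
\item For general $n$ and weakly convex fibers, \cite[Theorem 1]{FS} states that $M$ is geodesically connected if each point can be joined with each line by a future and by a past directed causal curve. The proof is carried out under the assumption that
\begin{equation}\label{old}
\int^b w_i\,(w_1+\cdots+w_n)^{-1/2}=\infty\quad\hbox{for all } i,
\end{equation}
and likewise at $a$. The most general result, \cite[Theorem 5]{FS}, assumes at both ends

{\bf Condition (*).} Whenever $w_c>m:=\liminf_{t\to b}w_c$ near $b$, one has $\int^b w_i(w_c-m)^{-1/2}=\infty$ for all $i$.
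\item Condition (*) is not necessary, and no converse seems to be known for $n\geq2$.
\end{enumerate}

Given $t_0\neq T$ in $I$, call $c\in[0,\infty)^n$ {\it admissible for} $(t_0,T)$ if $w_c(t)>w_c(T)$ for all $t$ strictly between $t_0$ and $T$. Define
\begin{equation}\label{ell}
\ell_i(c;t_0,T)=\left|\int_{t_0}^T\frac{\sqrt{c_i}\,w_i(t)\,dt}{\sqrt{w_c(t)-w_c(T)}}\right|,\qquad
\Lambda(t_0,T)=\inf_{c\ {\rm admissible}}\ \max_i\,\ell_i(c;t_0,T),
\end{equation}
with $\inf\emptyset=\infty$. Thus $\ell_i$ is the length covered in $F_i$ by a geodesic which leaves the slice $t=t_0$ and turns back at $t=T$. Finally, put
\[
d_b=\inf_{t_0\in I}\ \sup_{t_0<T<b}\Lambda(t_0,T),\qquad
d_a=\inf_{t_0\in I}\ \sup_{a<T<t_0}\Lambda(t_0,T).
\]
These numbers depend only on the warping functions near the corresponding end. They extend to several fibers the constants with the same names in \cite{FS2}. Our main results are the next two.

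\begin{theorem}\label{t1}
Let $d=\min\{d_a,d_b\}$.

(1) Two points $(\tau_0,x)$, $(\tau_1,y)$ of $M$ are joined by a geodesic if, for each $i$, some geodesic of $F_i$ of length less than $2d$ joins $x_i$ and $y_i$. In particular, if $d=\infty$ and the fibers are geodesically connected, then $M$ is geodesically connected.

(2) Let the fibers be strongly convex and each $f_i$ be monotone near $b$. If $d_b=0$, then $M$ is not geodesically connected. If $L>2d_b$ and each fiber contains a geodesic segment of length $L$, then the $f_i$ can be changed on a compact subinterval of $I$ so that two points with $\max_i{\rm dist}(x_i,y_i)=L$ are joined by no geodesic. The same holds at $a$.
\end{theorem}

For instance, take Euclidean or hyperbolic fibers, and warping functions which are monotone near both ends. Then $d=\infty$ {\it if and only if} $M$ is geodesically connected and remains so under all changes of the $f_i$ on compact subintervals. So, in this class, $d=\infty$ is the weakest sufficient hypothesis on the ends. Under a sign condition on the second derivatives the criterion becomes explicit, and no change of the metric is involved.

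\begin{theorem}\label{t2}
Let the fibers be strongly convex, and suppose that each $f_i$ is convex or concave near each end of $I$. Then $M$ is geodesically connected if and only if each end $e\in\{a,b\}$ satisfies the following.

(i) If $e$ is infinite, then $\int^e f_i^{-1}=\infty$ for all $i$.

(ii) If $e$ is finite, then each $f_i$ has a finite limit $f_i(e)\geq0$ at $e$, and
\[
\int^e\Big(\sum_{i=1}^n\big(f_i(e)-f_i(t)\big)_+\Big)^{-1/2}dt=\infty\qquad(\hbox{with } 0^{-1/2}=\infty).
\]
For the ``if'' part it is enough that the fibers be geodesically connected.
\end{theorem}

Section 2 contains the preliminaries. In Section 3 we prove Theorem \ref{t1}(1), and show that $d=\infty$ follows from Condition (*) as well as from the causal hypothesis in item 2. The latter fact closes a gap, since the causal hypothesis implies neither (\ref{old}) nor (*) (Remark \ref{gap}). Theorem \ref{t1}(2) is proved in Section 4 and Theorem \ref{t2} in Section 5. Section 6 gives applications, an extension to non-diagonal Bianchi I metrics, and three counterexamples. We do not obtain a necessary and sufficient condition for oscillating warping functions; Example \ref{exB} shows that $d=\infty$ is not one.

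The idea of the existence proof is as follows. The time components of the connecting geodesics are the critical points of a functional written down in \cite{FS}, which goes back to \cite{Gi} and is analogous to the static functional of \cite{BFG}. With our choice of sign it may be unbounded from below, but it has a minimum among the curves confined to an interval $[T_-,T_+]$. If the minimizer touches an obstacle, it does so tangentially. It then contains two arcs of geodesic which turn there, and these are too long if $\Lambda$ is large. This argument replaces the degree theory of \cite{FS}, and needs no separate study of causal geodesics.

\section{Geodesics and their turning points}

Dots denote derivatives with respect to the parameter $s$ of a curve, and primes derivatives with respect to $t$. The reflection $t\mapsto-t$ interchanges the ends of $I$, so we usually reason at $b$.

By the standard equations of a warped product \cite[Section 2]{FS}, a curve $(\tau,\gamma_1,\dots,\gamma_n)$ is a geodesic if and only if, for some $c\in[0,\infty)^n$, one has $\ddot\tau=\frac12w_c'(\tau)$ and each $\gamma_i$ runs along a geodesic of $F_i$ with speed $\sqrt{c_i}\,w_i(\tau)$. This can be restated as follows.

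\begin{lemma}\label{l1}
The points $(\tau_0,x)$ and $(\tau_1,y)$ are joined by a geodesic if and only if there are geodesics from $x_i$ to $y_i$, of lengths $l_i\geq0$, for which the problem
\begin{equation}\label{bvp}
\ddot\tau=\tfrac12w_c'(\tau),\quad \tau(0)=\tau_0,\quad\tau(1)=\tau_1,\quad
\sqrt{c_i}\int_0^1w_i(\tau)\,ds=l_i\quad(1\leq i\leq n)
\end{equation}
has a solution $\tau:[0,1]\to I$, $c\in[0,\infty)^n$. Any solution satisfies $\dot\tau^2=w_c(\tau)-D$ for a constant $D$.
\end{lemma}

\begin{lemma}\label{l2}
Let $t_0<T$.

(1) If $t_0\leq t_1<T$, then $\Lambda(t_1,T)\leq\Lambda(t_0,T)$. Hence the infimum which defines $d_b$ is the limit as $t_0\to b$.

(2) If $c$ is admissible for $(t_0,T)$ and all the $\ell_i(c;t_0,T)$ are finite, then $w_c'(T)<0$.
\end{lemma}

{\it Proof.} (1) Shrinking the interval preserves admissibility and decreases the integrals. (2) Admissibility gives $c\neq0$ and $w_c'(T)\leq0$. If $w_c'(T)=0$, then $w_c(t)-w_c(T)=O((T-t)^2)$, and $\ell_i=\infty$ whenever $c_i>0$. $\diamondsuit$

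\section{Existence of connecting geodesics}

Fix $\tau_0,\tau_1\in I$, and let $t_-$ and $t_+$ be their minimum and their maximum. For $T_-<t_-$ and $T_+>t_+$ in $I$, put
\[
X=\{\sigma\in H^1([0,1]):\ \sigma(0)=\tau_0,\ \sigma(1)=\tau_1,\ T_-\leq\sigma\leq T_+\}.
\]
For a smooth function $V$ on $I$, put $E_V(\sigma)=\int_0^1(\dot\sigma^2+V(\sigma))\,ds$. The behavior of the minimizers of $E_V$ at the obstacles is a technical point, postponed to Lemma \ref{l4}.

\begin{lemma}\label{l3}
Given $l_1,\dots,l_n\geq0$, there is $\tau\in X$ such that, with
\begin{equation}\label{cc}
\sqrt{c_i}=l_i\Big/\int_0^1w_i(\tau)\,ds ,
\end{equation}
at least one of the following holds:

(a) $(\tau,c)$ solves (\ref{bvp});

(b) $c$ is admissible for $(t_+,T_+)$, $2\ell_i(c;t_+,T_+)\leq l_i$ for all $i$, and $w_c'(T_+)<0$;

(c) $c$ is admissible for $(t_-,T_-)$, $2\ell_i(c;t_-,T_-)\leq l_i$ for all $i$, and $w_c'(T_-)>0$.
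\end{lemma}

{\it Proof.} Put $W_i(\sigma)=\int_0^1w_i(\sigma)\,ds$ and
\[
J(\sigma)=\int_0^1\dot\sigma^2\,ds-\sum_i\frac{l_i^2}{W_i(\sigma)} .
\]
The sum is bounded on $X$ and continuous under uniform convergence. So a minimizing sequence is bounded in $H^1$, and a subsequence converges weakly and uniformly to a minimizer $\tau\in X$. Define $c$ by (\ref{cc}). For all $W>0$ we have $-l_i^2/W\leq c_iW-2l_i\sqrt{c_i}$, with equality at $W=W_i(\tau)$. Therefore, for $\sigma\in X$,
\[
E_{w_c}(\sigma)-2\sum_il_i\sqrt{c_i}\ \geq\ J(\sigma)\ \geq\ J(\tau)\ =\ E_{w_c}(\tau)-2\sum_il_i\sqrt{c_i},
\]
that is, $\tau$ also minimizes $E_{w_c}$ on $X$. If $\tau$ avoids $T_\pm$, Lemma \ref{l4}(1) gives (a). If it reaches $T_+$, then Lemma \ref{l4}(2) with $h=\sqrt{c_i}\,w_i$, together with Lemma \ref{l2}(2), gives (b). If it reaches $T_-$, we get (c) in the same way. $\diamondsuit$

\medskip
{\it Proof of Theorem \ref{t1}(1).} Let $l_i<2d$ be the lengths of geodesics from $x_i$ to $y_i$. Since $\sup_{T>t_+}\Lambda(t_+,T)\geq d_b$, there is $T_+>t_+$ with $2\Lambda(t_+,T_+)>\max_il_i$. Choose $T_-<t_-$ analogously. Cases (b) and (c) of Lemma \ref{l3} are then impossible, and Lemma \ref{l1} yields the geodesic. $\diamondsuit$

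\begin{lemma}\label{l4}
Let $\tau$ minimize $E_V$ on $X$.

(1) On any interval where $T_-<\tau<T_+$, the function $\tau$ is smooth and $\ddot\tau=\frac12V'(\tau)$.

(2) If $\tau$ takes the value $T_+$, then $V>V(T_+)$ on $(t_+,T_+)$ and, for every continuous $h\geq0$,
\[
\int_0^1h(\tau)\,ds\ \geq\ 2\int_{t_+}^{T_+}\frac{h(t)\,dt}{\sqrt{V(t)-V(T_+)}} .
\]
The symmetric statement holds at $T_-$.
\end{lemma}

{\it Proof.} (1) is the Euler--Lagrange equation. For (2), let $s_0\in(0,1)$ be the first instant with $\tau(s_0)=T_+$. If $\varphi\geq0$ is a test function supported near $s_0$, then $\tau-\varepsilon\varphi\in X$ for small $\varepsilon>0$. Differentiating at $\varepsilon=0$, we get $2\ddot\tau\geq V'(\tau)$ near $s_0$ in the sense of distributions. So $\tau+Cs^2$ is convex near $s_0$ for some $C$, and the one-sided derivatives exist and satisfy $\dot\tau(s_0^-)\leq\dot\tau(s_0^+)$. As $s_0$ is a maximum point, $\dot\tau(s_0^-)\geq0\geq\dot\tau(s_0^+)$. Hence both vanish.

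Let $s_1$ be the last instant before $s_0$ with $\tau(s_1)=t_+$. By (1), $\tau$ solves the differential equation on $[s_1,s_0]$, with $\dot\tau(s_0)=0$. Thus $\dot\tau^2=V(\tau)-V(T_+)$ there. Suppose that $\dot\tau(s_2)=0$ for some $s_2\in(s_1,s_0)$. By uniqueness, the maximal solution extending $\tau|_{[s_1,s_0]}$ is symmetric about both $s_2$ and $s_0$. So it is periodic, with range $\tau([s_2,s_0])\subset(t_+,T_+]$, which contradicts $\tau(s_1)=t_+$. Hence $\dot\tau>0$ on $(s_1,s_0)$. This gives $V>V(T_+)$ on $(t_+,T_+)$ and
\[
\int_{s_1}^{s_0}h(\tau)\,ds=\int_{t_+}^{T_+}h\,(V-V(T_+))^{-1/2}\,dt .
\]
The same reasoning after the last contact with $T_+$ gives a second interval with the same integral, and the two do not overlap. $\diamondsuit$

\medskip
Next we compare the hypothesis $d=\infty$ with the earlier ones.

\begin{proposition}\label{p1}
If $d_b<\infty$, there is $c\neq0$ such that, with $m=\liminf_{t\to b}w_c$,
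\[
w_c>m\ \hbox{ near } b\qquad\hbox{and}\qquad\int^b\frac{w_c}{\sqrt{w_c-m}}<\infty .
\]
Consequently, $d_b=\infty$ if Condition (*) holds at $b$, and also if $\int^bf_i^{-1}=\infty$ for all $i$.
\end{proposition}

{\it Proof.} Choose $t_0$ and $L$ with $\Lambda(t_0,T)<L$ for all $T>t_0$. Take $T_k\to b$, and $c^k$ admissible for $(t_0,T_k)$ with $\ell_i(c^k;t_0,T_k)<L$ for all $i$. The $\ell_i$ are invariant under rescaling of $c$, so we may assume $\sum_ic_i^k=1$. With $D_k=w_{c^k}(T_k)\in(0,w_{c^k}(t_0)]$, we have
\[
\int_{t_0}^{T_k}\frac{w_{c^k}}{\sqrt{w_{c^k}-D_k}}=\sum_i\sqrt{c_i^k}\,\ell_i(c^k;t_0,T_k)\leq nL .
\]
Along a subsequence, $c^k\to c\neq0$ and $D_k\to D$. Then $w_c\geq D$ on $(t_0,b)$, and Fatou's lemma gives $\int_{t_0}^bw_c(w_c-D)^{-1/2}\leq nL$. A zero of the smooth nonnegative function $w_c-D$ would make this integral diverge, so $w_c>D$ on $(t_0,b)$. Given $\varepsilon>0$, for large $k$ we have $c_i\leq(1+\varepsilon)c_i^k$ for all $i$, and hence $w_c(T_k)\leq(1+\varepsilon)D_k$. Therefore $D=m$.

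For the last assertion, take $j$ with $c_j>0$. The integrand $w_c(w_c-m)^{-1/2}$ is bounded from below by $c_jw_j(w_c-m)^{-1/2}$, and also by $\sqrt{w_c}\geq\sqrt{c_j}\,f_j^{-1}$. $\diamondsuit$

\section{The converse. Monotone case}

{\it Proof of Theorem \ref{t1}(2).} Let every $w_i$ be monotone on $[\beta,b)$, and let $S$ be the set of indices for which $w_i$ is nonincreasing there. Let $L>2d_b$. By Lemma \ref{l2}(1), any $t_0>\beta$ close enough to $b$ satisfies
\begin{equation}\label{small}
2\Lambda(t,T)<L\qquad\hbox{whenever } t_0\leq t<T<b .
\end{equation}
Fix $\tau_0>t_0$. By (\ref{small}) and Lemma \ref{l2}(2), some $w_k$ has $w_k'(\tau_0)<0$, and necessarily $k\in S$. Assume for the moment that
\begin{equation}\label{wall}
2\int_\beta^{\tau_0}\sqrt{w_j}\,dt>nL\qquad\hbox{for all } j\in S .
\end{equation}
We claim that (\ref{bvp}) has no solution for $\tau_1=\tau_0$, $l_i=L$ $(i\in S)$ and $l_i=0$ $(i\notin S)$. Suppose that $(\tau,c)$ is one. Then $c_i>0$ exactly when $i\in S$.

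{\it Step 1: $\tau>\beta$.} Since $\dot\tau$ vanishes somewhere, $D>0$ in Lemma \ref{l1}, and so $|\dot\tau|\leq\sqrt{w_c(\tau)}$. Let $c_j$ be the largest component of $c$. If $\tau$ reached $\beta$, it would cross $[\beta,\tau_0]$ twice, and
\[
nL\sqrt{c_j}\geq\sum_i\sqrt{c_i}\,l_i=\int_0^1w_c(\tau)\,ds\geq\int_0^1\sqrt{w_c(\tau)}\,|\dot\tau|\,ds\geq2\sqrt{c_j}\int_\beta^{\tau_0}\sqrt{w_j}\,dt,
\]
against (\ref{wall}).

{\it Step 2: $\tau$ turns exactly once.} By Step 1, $\tau$ is concave. It is not constant, because $w_c'(\tau_0)<0$. So it has a maximum $T>\tau_0$. Moreover, $\dot\tau$ has only one zero: otherwise it would vanish on an interval, and $\tau$ would be constant by uniqueness. Hence $c$ is admissible for $(\tau_0,T)$, and
\[
2\ell_i(c;\tau_0,T)=L\qquad\hbox{for all } i\in S .
\]

{\it Step 3: comparison.} By (\ref{small}), there is $\bar c$ admissible for $(\tau_0,T)$ with $2\ell_i(\bar c;\tau_0,T)<L$ for all $i$. Choose $j\in S$ which maximizes $\bar c_j/c_j$ (a device used in \cite[Sublemma 2]{FS}), and call this maximum $\rho$. On $(\tau_0,T)$ the function $u_i=w_i-w_i(T)$ is nonnegative for $i\in S$ and nonpositive for $i\notin S$. Hence
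\[
0<\sum_i\bar c_iu_i\leq\sum_{i\in S}\bar c_iu_i\leq\rho\sum_ic_iu_i .
\]
So $\rho>0$, and $\bar c_j=\rho c_j$ gives $\ell_j(\bar c;\tau_0,T)\geq\ell_j(c;\tau_0,T)=L/2$. This contradiction proves the claim.

Now let $x_i,y_i$ be the endpoints of a geodesic segment of length $L$ for $i\in S$, and let $x_i=y_i$ for $i\notin S$. By strong convexity the $l_i$ of the claim are the only possible lengths, so no geodesic joins $(\tau_0,x)$ and $(\tau_0,y)$.

It remains to secure (\ref{wall}). If $d_b=0$, fix $\beta'\in(\beta,b)$. Take $L>0$ so small that every fiber contains a geodesic segment of length $L$, and that (\ref{wall}) holds with $\beta'$ in place of $\tau_0$. Then choose $t_0>\beta'$. In the general case, take a smooth $\psi\geq0$ with compact support in $(a,t_0)$, such that $\psi(\beta)>0$ and $\psi'\leq0$ on $[\beta,b)$. Replace $w_i$ by $w_i+N\psi$ for $i\in S$. This preserves (\ref{small}) and the monotonicity, and gives (\ref{wall}) for large $N$. $\diamondsuit$

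\section{Proof of Theorem \ref{t2}}

A function which is convex or concave near $b$ is monotone near $b$. So Theorem \ref{t2} follows from Theorem \ref{t1} and the next dichotomy, applied at each end.

\begin{proposition}\label{p2}
Let each $f_i$ be convex or concave near $b$. Then $d_b=\infty$ if $b$ satisfies the corresponding condition (i) or (ii) of Theorem \ref{t2}, and $d_b=0$ otherwise.
\end{proposition}

{\it Proof.} Under (i), Proposition \ref{p1} gives $d_b=\infty$. Assume (ii), suppose $d_b<\infty$, and take $c$ and $m$ from Proposition \ref{p1}. As $m$ is finite, $0<f_i(b)<\infty$ whenever $c_i>0$, and $m=\sum_{c_i>0}c_if_i(b)^{-2}>0$. Then, near $b$,
\[
0<w_c-m\leq C\sum_i(f_i(b)-f_i)_+ .
\]
Since $w_c>m>0$, the convergence in Proposition \ref{p1} contradicts (ii).

Now suppose that the condition fails. There are two cases.

{\it Case 1: some $f=f_j$ is convex with $f'>0$ near $b$, and $\int^bf^{-1}<\infty$.} Let $c$ be the $j$-th basis vector, and put $r=f(t)/f(T)$. For $t_0$ near $b$ and $T>t_0$,
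\[
\Lambda(t_0,T)\leq\int_{t_0}^T\frac{dt}{f\sqrt{1-r^2}}
\leq\frac2{\sqrt3}\int_{t_0}^b\frac{dt}f+\frac1{f'(t_0)}\int_{r_0}^1\frac{dr}{r\sqrt{1-r^2}},
\]
where $r_0=\max\{1/2,f(t_0)/f(b)\}$. Here we have split the integral at $r=1/2$, and used $dt/f=dr/(rf')$ and $f'\geq f'(t_0)$. If $f(b)<\infty$, then $r_0\to1$ as $t_0\to b$. If $f(b)=\infty$, then $f'(t_0)\to\infty$, because a bounded derivative would force $b=\infty$ and $\int^bf^{-1}=\infty$. In both situations the bound tends to $0$, so $d_b=0$.

Case 1 occurs whenever (i) fails, because a concave function grows at most linearly. It also occurs if $b<\infty$ and some $f_j$ is unbounded near $b$, or if $b<\infty$ and some $f_j$ is convex and less than $f_j(b)$ near $b$. Only the following case remains.

{\it Case 2: $b$ and all the $f_i(b)$ are finite, the integral in (ii) converges, and $f_i$ is concave near $b$ for each $i$ in $S=\{i: f_i<f_i(b)\hbox{ near } b\}$.} Near $b$, the sum in (ii) equals $u=\sum_{i\in S}(f_i(b)-f_i)$. This function is positive and convex, and $u(b)=0$. Let $c_i=1$ for $i\in S$, and $c_i=0$ otherwise. For $i\in S$, the function $f_i$ is nondecreasing near $b$ and has a finite positive limit. So there is $\kappa>0$ such that, for $t<T$ near $b$,
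\[
w_c(t)-w_c(T)\geq\kappa\,(u(t)-u(T))\geq\kappa\,u(t+b-T)>0 .
\]
The second inequality compares the increments of the convex function $u$ over $[t,T]$ and $[t+b-T,b]$. Hence $\Lambda(t_0,T)\leq C\int_{t_0}^bu^{-1/2}$ for all $T>t_0$, and $d_b=0$. $\diamondsuit$

\section{Applications, an extension and counterexamples}

We first return to the causal hypothesis of \cite{FS}. It is sufficient, and it is the best hypothesis invariant under conformal changes depending on $t$. No restriction on the $f_i$ is needed here.

\begin{corollary}\label{c1}
Let the fibers be geodesically connected, and consider the statements:

(a) each point can be joined with each line by a future and by a past directed causal curve;

(b) $\int^af_i^{-1}=\int^bf_i^{-1}=\infty$ for all $i$;

(c) $\Omega(t)^2g$ is geodesically connected for every smooth $\Omega>0$ on $I$.

\noindent Then (a)$\Leftrightarrow$(b)$\Rightarrow$(c). If the fibers are strongly convex, all three are equivalent.
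\end{corollary}

{\it Proof.} A future directed causal curve starting at time $t_0$ covers in $F_i$ a length at most $\int_{t_0}^bf_i^{-1}$. Fixing $x_i\neq y_i$ and letting $t_0\to b$, and similarly at $a$, we get (a)$\Rightarrow$(b). Under (b), any line is reached by moving with speed $f_i^{-1}$ in one fiber after another.

The metric $\Omega^2g$ is multiwarped, with time $d\tilde t=\Omega\,dt$ and warping functions $\Omega f_i$. The integrals in (b) do not change, so (b)$\Rightarrow$(c) by Proposition \ref{p1} and Theorem \ref{t1}(1).

Finally, let the fibers be strongly convex and, say, $\eta(t)=\int_t^bf_j^{-1}<\infty$. For $\Omega=1/(\eta f_j)$ we may take $\tilde t=-\log\eta$, and then $\Omega f_j=e^{\tilde t}$ with $\tilde t\to\infty$ at $b$. By Theorem \ref{t2}, the spacetime with the single fiber $F_j$ is not geodesically connected. Taking $x_i=y_i$ for $i\neq j$ in Lemma \ref{l1}, we see that neither is $(M,\Omega^2g)$. $\diamondsuit$

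\begin{remark}\label{gap}{\rm
Proposition 2 of \cite{FS} asserts that (a) is equivalent to (\ref{old}) at both ends, but for $n\geq2$ condition (a) is strictly weaker. Take $I=\R$, $f_1=(1+t^2)^{1/4}$ and $f_2=(1+t^2)^{1/2}$. Then (b) holds, while $w_2w_1^{-1/2}\sim|t|^{-3/2}$ is integrable. So (\ref{old}) fails, and Condition (*) fails for $c=(1,0)$. Corollary \ref{c1} proves \cite[Theorem 1]{FS} as it is stated.}
\end{remark}

Theorem \ref{t2} classifies the power laws: {\it the metric $-dt^2+\sum t^{2p_i}dx_i^2$ on $(0,\infty)\times\R^n$ is geodesically connected if and only if $0\leq p_i\leq1$ for all $i$.} For positive exponents, Condition (*) requires $2p_i-p_j\leq1$ for all $i,j$. A non-flat vacuum Kasner spacetime has a negative exponent, so it is not geodesically connected. As in \cite[Section 6]{FS}, long geodesics in one fiber can compensate for a bad end.

\begin{proposition}\label{p3}
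Let the fibers be geodesically connected and $d_b=\infty$. Suppose that, for some $j$, any two points of $F_j$ are joined by arbitrarily long geodesics, $f_j'>0$ at points arbitrarily close to $a$, and all the quotients $f_i/f_j$ are bounded near $b$. Then $M$ is geodesically connected.
\end{proposition}

{\it Proof.} Choose $T_-<t_-$ with $w_j'(T_-)<0$, and $C$ with $w_j\leq Cw_i$ on $[T_-,b)$ for all $i$. By (\ref{cc}), $c_i/c_j\leq(Cl_i/l_j)^2$, whatever $T_+$ is. Fix the $l_i$ with $i\neq j$, and take $l_j$ so large that these inequalities force $w_c'(T_-)<0$. This excludes case (c) of Lemma \ref{l3}. Now use $d_b=\infty$ to choose $T_+$ so that case (b) is excluded. $\diamondsuit$

\medskip
Together with Proposition \ref{p2}, this shows that the vacuum Kasner metrics on $(0,\infty)\times T^3$, with $T^3$ a product of circles, are geodesically connected (take for $j$ the largest exponent). It also recovers the result of \cite[Theorem 6]{FS} for the Schwarzschild interior (take for $F_j$ the sphere).

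The method applies to Bianchi I metrics which are not diagonal, and hence not multiwarped. The use of a causal curve to obtain an a priori bound is in the spirit of \cite{CFS}.

\begin{theorem}\label{t3}
Let $G(t)$, $t\in I$, be a smooth curve of positive definite symmetric matrices. If the metric $-dt^2+\sum G_{ij}(t)dx_idx_j$ on $I\times\R^n$ satisfies (a) of Corollary \ref{c1}, then it is geodesically connected.
\end{theorem}

{\it Proof.} The geodesics are the solutions of $\dot x=G(\tau)^{-1}p$, $\ddot\tau=\frac12V'(\tau)$, where $p\in\R^n$ is constant and $V=p\cdot G^{-1}p$. By translation invariance it suffices to join $(\tau_0,0)$ and $(\tau_1,v)$, with $v\neq0$. Choose $T_+>t_+$ and $T_-<t_-$ such that causal curves join $(t_\pm,0)$ with $(T_\pm,v)$. Put $A(\sigma)=\int_0^1G(\sigma)^{-1}ds$. As in Lemma \ref{l3}, the functional $\int\dot\sigma^2-v\cdot A(\sigma)^{-1}v$ has a minimizer $\tau$ on $X$.

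Let $p=A(\tau)^{-1}v$. For positive definite $B$ we have $-v\cdot B^{-1}v\leq p\cdot Bp-2p\cdot v$, with equality at $B=A(\tau)$. So $\tau$ minimizes $E_V$. If $\tau$ reached $T_+$, Lemma \ref{l4} with $h=V$ would give
\[
p\cdot v=\int_0^1V(\tau)\,ds\geq2\int_{t_+}^{T_+}\sqrt V\,dt .
\]
But $p\cdot dx/dt\leq\sqrt V$ along the causal curve, so $p\cdot v\leq\int_{t_+}^{T_+}\sqrt V$. This is absurd, because $V>0$. The same applies to $T_-$. Thus $\tau$ solves the differential equation, and $x(1)=A(\tau)p=v$. $\diamondsuit$

\medskip
We end by disproving three natural strengthenings. In the first two examples, $n=2$ and $F_1=F_2=\R$.

\begin{example}\label{exA}{\rm
{\it The problem does not reduce to one fiber: all the planes $-dt^2+dx^2/w_c$, $c\neq0$, may be geodesically connected while $M$ is not.} Let $\chi\geq0$ be smooth and $6$-periodic, with $\chi=0$ on $[0,1]$ and $\chi\geq1$ on $[3/2,11/2]$, and let $\mu$ be its mean. On $I=\R$ put $w_i=e^{-\phi_i}$, where $\phi_1'(t)=\chi(t)$ and $\phi_2'(t)=3\chi(t+3)$. Then $\phi_1=\mu t+O(1)$ and $\phi_2=3\mu t+O(1)$.

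For each $T$, one of the $\phi_i'$ is at least $1$ on $[T-1,T]$. For this index, $\phi_i(T)-\phi_i(t)\geq\min\{1,T-t\}$ whenever $t<T$. Using the $i$-th basis vector in (\ref{ell}), we get for $0\leq t_0<T$
\[
\Lambda(t_0,T)\leq C\int_{t_0}^Te^{-\mu t/2}\min\{1,T-t\}^{-1/2}dt\leq C'e^{-\mu t_0/2}.
\]
So $d_b=0$, and $M$ is not geodesically connected by Theorem \ref{t1}(2).

Each plane has $d_a=\infty$ by Proposition \ref{p1}. If $c_1c_2=0$, then $w_c$ has arbitrarily late critical points, so the plane has $d_b=\infty$ by Lemma \ref{l2}(2). If $c_1c_2>0$, note that $w_1$ is constant on $[6k,6k+1]$. So the function $\Lambda$ of the plane satisfies $\Lambda(6k,6k+1)\geq c_1w_1(6k)/\sqrt{c_2w_2(6k)}\to\infty$, and again $d_b=\infty$.}
\end{example}

\begin{example}\label{exB}{\rm
{\it Monotonicity cannot be dropped from Theorem \ref{t1}(2).} Let $I=(0,1)$ and $t_k=1-2^{-k}$, $k\geq1$. Take smooth functions $\psi_k\geq0$ supported in $|t-t_k|\leq2^{-k}/8$, with $\psi_k(t_k)=k$ and $\int\psi_k\leq2^{-k}/16$. Put
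\[
w_i(t)=2-t+\sum_{k\equiv i\ ({\rm mod}\ 2)}\int_0^t\psi_k\ \in[1,3].
\]
The intervals $U_k=\{|t-t_k|\leq2^{-k}/4\}$ are disjoint. So, given $T$, there is $i$ such that $T\notin U_k$ for all $k\equiv i$. If the support of one of these $\psi_k$ meets $[t,T]$, then $[t,T]$ contains $[t_k+2^{-k}/8,\,t_k+2^{-k}/4]$, whose length is at least $2\int\psi_k$. Hence $w_i(t)-w_i(T)\geq(T-t)/2$ for all $t<T$. It follows that $\Lambda(t_0,T)\leq C\sqrt{T-t_0}$, and $d_b=0$.

Nevertheless, $M$ is geodesically connected, even after any change of the $w_i$ on a compact subinterval. Case (c) of Lemma \ref{l3} is excluded for $T_-$ near $0$, where $w_i'=-1$. If $l_1>0$, then (\ref{cc}) bounds $c_2/c_1$ independently of $T_\pm$, so $w_c'(t_k)=(k-1)c_1-c_2\geq0$ for large odd $k$. If $l_1=0$, then $c_1=0$ and $w_c'(t_k)\geq0$ for large even $k$. In either case, $T_+=t_k$ excludes (b).}
\end{example}

\begin{example}\label{exC}{\rm
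{\it The causal hypothesis is not sufficient if a warping function also depends on a space variable.} On $\R^3$ consider
\[
g=-dt^2+dx^2+\frac{dy^2}{w(x^2-t^2)},\qquad w=3+\tanh .
\]
Since $2<w<4$, condition (a) of Corollary \ref{c1} holds. Along a geodesic, $\dot y=pw$ for a constant $p$, and both $u=x-t$ and $v=x+t$ solve $\ddot\xi+p^2w'(uv)\,\xi=0$, where $0<w'\leq w'(0)=1$.

Suppose that a geodesic on $[0,1]$ joins $(u,v,y)=(0,1,0)$ and $(0,1,3\pi)$. Then $0<p<3\pi/2$. If $u\equiv0$, then $p=\pi$ and $\ddot v+\pi^2v=0$, which gives $v(1)=-v(0)$, a contradiction. If $u\not\equiv0$, then by Sturm comparison its zeros are more than $2/3$ apart. So $u$ has no zero in $(0,1)$, and $\dot u(0)\dot u(1)<0$. But the Wronskian $\dot uv-u\dot v$ is constant, which gives $\dot u(0)=\dot u(1)$. Hence no such geodesic exists.}
\end{example}

\begin{thebibliography}{99}
\bibitem{AK} S.B. Alexander, W.A. Karr, Convex functions and geodesic connectedness of space-times, arXiv:1510.04228.
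\bibitem{BC} R. Bartolo, E. Caponio, Geodesic connectedness of globally hyperbolic spacetimes with a causal Killing vector field, arXiv:2611.12207.
\bibitem{BP} J.K. Beem, P.E. Parker, Pseudoconvexity and geodesic connectedness, {\it Ann. Mat. Pura Appl.} 155 (1989), 137--142.
\bibitem{BFG} V. Benci, D. Fortunato, F. Giannoni, On the existence of multiple geodesics in static space-times, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 8 (1991), 79--102.
\bibitem{CFS} A.M. Candela, J.L. Flores, M. S\'anchez, Global hyperbolicity and Palais--Smale condition for action functionals in stationary spacetimes, {\it Adv. Math.} 218 (2008), 515--536.
\bibitem{CS} A.M. Candela, M. S\'anchez, Geodesics in semi-Riemannian manifolds: geometric properties and variational tools, arXiv:math/0610144.
\bibitem{CFH} I.P. Costa e Silva, J.L. Flores, K.P.R. Honorato, Path-lifting properties of the exponential map with applications to geodesics, {\it Rev. Mat. Iberoam.} 39 (2023), 1493--1517.
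\bibitem{FS} J.L. Flores, M. S\'anchez, Geodesic connectedness of multiwarped spacetimes, {\it J. Differential Equations} 186 (2002), 1--30. All references and comments here concern the version arXiv:math/9909075.
\bibitem{FS2} J.L. Flores, M. S\'anchez, Geodesic connectedness and conjugate points in GRW spacetimes, {\it J. Geom. Phys.} 36 (2000), 285--314; arXiv:math/0003037.
\bibitem{Gi} F. Giannoni, Geodesics on non static Lorentz manifolds of Reissner--Nordstr\"om type, {\it Math. Ann.} 291 (1991), 383--401.
\bibitem{Sa} M. S\'anchez, On the geometry of generalized Robertson--Walker spacetimes: geodesics, {\it Gen. Relativity Gravitation} 30 (1998), 915--932.
\end{thebibliography}

\end{document}
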